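# A Simple Chi-Squared Test of Any Convex Hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many hypotheses place a parameter in a convex set with a curved boundary. Examples are semidefiniteness of a matrix, a continuum of inequalities, and a norm bound on misspecification. When the set is a polyhedron, the squared distance from the estimator to the set can be compared with a $\chi^2$ quantile whose degrees of freedom count the binding constraints. For curved sets this rule can have size arbitrarily close to one. We show that the count should be replaced by the dimension minus the divergence of the projection, which is generally not an integer. In the Gaussian model, the resulting $\chi^2$ test has level $\alpha$ for all closed convex sets if and only if $\alpha\le 1/2$. A refinement has size exactly $\alpha$ for every convex cone other than the whole space. With an estimated variance matrix, both tests are uniformly asymptotically valid over convex semialgebraic sets of bounded complexity, and the refinement is asymptotically exact at every boundary point. Neither test involves tuning parameters or simulation.

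**Key words:** Convex Hypothesis; Conditional Chi-Squared Test; Degrees of Freedom; Semidefinite Constraints; Uniform Asymptotic Validity

**JEL Classification:** C12

## 1. Introduction

This paper studies the following testing problem. A researcher has an asymptotically normal estimator $\hat\mu$ of a vector $\mu\in\mathbf R^d$ and wishes to test
$$H_0:\ \mu\in C,$$
where $C$ is a known, nonempty, closed convex set. We look for a test that controls size uniformly, loses no power to constraints that are far from binding, and needs neither tuning parameters nor simulated critical values.

Such hypotheses are common, and the boundary of $C$ is often curved. Consumer theory requires a Slutsky matrix to be negative semidefinite. Monotonicity of a polynomial regression amounts to a continuum of linear inequalities. Sensitivity analysis allows moment conditions to fail by a vector of bounded norm.

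The difficulty is that the null distribution of the distance from $\hat\mu$ to $C$ depends on the shape of $C$ within $n^{-1/2}$ of $\mu$, and this shape cannot be estimated consistently. Least favorable critical values avoid the issue but do not adapt. One can instead estimate the local shape conservatively, as in Andrews and Shi (2013), Chernozhukov, Lee and Rosen (2013) and Fang and Seo (2021). Those methods reach well beyond finite dimensions, but they rely on tuning sequences and on resampling or simulation.

For polyhedra there is a simpler solution. Given the face that contains the projection of $\hat\mu$, the squared distance is dominated by a $\chi^2$ variable whose degrees of freedom equal the codimension of that face. Early forms of this idea appear in Wollan and Dykstra (1986) and Susko (2013), and general forms in Al Mohamad, van Zwet, Cator and Goeman (2020) and Cox and Shi (2023). Canen and Song (2025) apply it to the optimality conditions of a simplex-valued weight and prove uniform validity. Cox, Shi and Shimizu (2025) extend it to linear inequalities with estimated coefficients. The conditioning argument in all these papers needs finitely many linear constraints. To our knowledge, it has remained open whether such a test exists for a general convex set. Counting binding constraints does not work: for a circular cone, the size of that test tends to one with the dimension (Section 4.2).

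We answer the question for every closed convex set. The degrees of freedom are $d$ minus the divergence of the projection, that is, the residual degrees of freedom in the sense of Stein (1981). There are three results.

1. In the Gaussian model, the $\chi^2$ test with these degrees of freedom is valid for every closed convex set at every level $\alpha\le1/2$. The bound $1/2$ is sharp.
2. An explicit conditional $p$-value improves on this test and has exact size for cones. For polyhedra it reduces to the refined test of Cox and Shi (2023).
3. With an estimated variance matrix, both tests are uniformly asymptotically valid over convex semialgebraic sets of bounded complexity. Their local power is that of the same tests applied to the unknown local limit of $C$.

Our starting point is the conditioning idea used by Canen and Song (2025) and their predecessors. We condition on a normal ray in place of a face. The conditional law is then no longer $\chi^2$, and the main step is an inequality that compares it with a $\chi^2$ law.

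Section 2 gives examples, the tests, and the intuition behind them. Section 3 states the validity results, Section 4 works out three illustrations, and Section 5 concludes. Proofs are in the appendix.

## 2. A Simple Test of a Convex Hypothesis

### 2.1. Convex Hypotheses

A subset of $\mathbf R^d$ is *semialgebraic of complexity at most $N$* if membership in it is determined by the signs of at most $N$ polynomials of degree at most $N$. The coefficients are unrestricted. The finite sample results do not need this notion, but the asymptotic results do. It covers all the examples below.

**Example 2.1 (Semidefiniteness).** Let $\mu$ be a symmetric $m\times m$ matrix, written in orthonormal coordinates, so that $d=m(m+1)/2$. Let $C$ be the cone of positive semidefinite matrices. This covers Slutsky restrictions at a given point and the comparison of two covariance matrices (Kuriki, 1993). ■

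**Example 2.2 (A Continuum of Inequalities).** Let $C=\{\mu: a(z)'\mu\ge0\text{ for all }z\in[0,1]\}$, where $a(\cdot)$ is a vector of piecewise polynomials. This expresses positivity, monotonicity or convexity of a polynomial or spline regression (see Kato and Kuriki, 2013). ■

**Example 2.3 (Bounded Misspecification).** Let $C=\{A\delta+Bc:\delta\in\mathbf R^l,\ \|c\|\le b\}$, with $A$, $B$ and $b$ known. Here $\delta$ is a nuisance parameter and $c$ is a violation of the moment conditions, as in Armstrong and Kolesár (2021). More generally, $C$ can be the closure of any linear image of a convex semialgebraic set. ■

**Example 2.4 (Constrained Optimizers).** Let $w_0$ minimize a differentiable convex function $Q$ over a closed convex semialgebraic set $W$. Equivalently, $-\nabla Q(w_0)$ lies in the normal cone of $W$ at $w_0$. Testing this condition at each $w\in W$, in coordinates on the affine hull of $W$, gives a confidence set for $w_0$. Canen and Song (2025) do this for the simplex. If $W$ is the set of positive semidefinite matrices with unit trace, the normal cones can be curved. Their complexity is bounded uniformly in $w$. ■

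### 2.2. The Test

For a positive definite matrix $\Sigma$, let $\|x\|_\Sigma^2=x'\Sigma^{-1}x$, and let $\Pi_\Sigma(y\mid C)$ be the point of $C$ nearest to $y$ in this norm. We drop the subscript when $\Sigma=I$. The projection is Lipschitz in $y$, so its derivative $\nabla\Pi_\Sigma(y\mid C)$ exists almost everywhere. For real $k>0$, let $\bar G(\cdot\,;k)$ be the upper tail function of the $\chi^2_k$ distribution, that is, of the gamma distribution with shape $k/2$ and scale $2$.

In applications we take $Y=\hat\mu$ and $\Sigma=\hat V/n$, where $\hat V$ estimates the asymptotic variance.

> **Algorithm 1: The $\chi^2$ Test.** *Input:* $Y$, $\Sigma$, $C$ and $\alpha\le 1/2$.
>
> **Step 1.** Compute $\tilde\mu=\Pi_\Sigma(Y\mid C)$ and $T=\|Y-\tilde\mu\|_\Sigma^2$. If $T=0$, set $\pi_\chi=1$ and stop.
>
> **Step 2.** Compute $R=I-\nabla\Pi_\Sigma(Y\mid C)$ and $k=\operatorname{tr}R$. If the derivative does not exist, set $R=I$.
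>
> **Step 3.** Set $\pi_\chi=\bar G(T;k)$.
>
> *Output:* Reject if $\pi_\chi\le\alpha$.

When $T>0$, the eigenvalues of $R$ lie in $[0,1]$ and at least one of them equals $1$. We list them as $1,p_1,\dots,p_{d-1}$, so that
$$k=1+\sum_{i=1}^{d-1}p_i\in[1,d].$$

The number $k$ is easy to compute. Suppose that near $\tilde\mu$ the set is defined by $r$ binding constraints $g_j\le0$, with each $g_j$ convex and twice continuously differentiable. Suppose also that the gradients are linearly independent and that $\Sigma^{-1}(Y-\tilde\mu)=\sum_j\lambda_j\nabla g_j(\tilde\mu)$ with all $\lambda_j>0$. Let $H=\sum_j\lambda_j\nabla^2g_j(\tilde\mu)$, and let the columns of $B$ be a basis of the orthogonal complement of the gradients. Differentiating the optimality conditions gives
$$k=r+\operatorname{tr}\left[\{B'(\Sigma^{-1}+H)B\}^{-1}B'HB\right].\tag{1}$$
Thus $k$ is the number of binding constraints plus a correction for curvature.

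**Example 2.1 (Cont'd).** Let $\Sigma=I$, and let $Y$ have eigenvalues $\ell_1\le\dots\le\ell_q<0<\ell_{q+1}\le\dots\le\ell_m$. The standard formula for the derivative of the projection (e.g., Malick and Sendov, 2006) gives
$$T=\sum_{i\le q}\ell_i^2,\qquad k=\frac{q(q+1)}2+\sum_{i\le q<j}\frac{|\ell_i|}{|\ell_i|+\ell_j}.$$
For general $\Sigma$, Lemma A.1 expresses $R$ through the same derivative. ■

**Example 2.2 (Cont'd).** Suppose that the fitted curve touches zero only at $r$ interior points, with a positive second derivative at each, and that the conditions for (1) hold. Each point yields a constraint whose Hessian has rank at most one. Hence $r\le k\le 2r$. ■

### 2.3. Heuristics

Take $\Sigma=I$ throughout this subsection.

#### 2.3.1. Conditioning on a Ray

Each $Y\notin C$ can be written as $x+tu$, where $x$ is its projection, $u$ is an outer unit normal at $x$, and $t=\sqrt T$. Given $(x,u)$, the density of $t$ is proportional to
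$$h(t)\,e^{-t^2/2}\,e^{-at},\qquad a=(x-\mu)'u.$$
The polynomial $h$ measures how fast neighboring rays spread apart, and it does not depend on $\mu$. The constant $a$ is unknown, but convexity gives $a\ge0$ under the null. The least favorable case is therefore $a=0$.

The derivative of the projection reveals $h$. If $t$ is the observed distance, then
$$\frac{h(st)}{h(t)}=D(s):=\prod_{i=1}^{d-1}(1-p_i+p_is).$$
This leads to the conditional $p$-value
$$\frac{\int_1^\infty D(s)e^{-Ts^2/2}\,ds}{\int_0^\infty D(s)e^{-Ts^2/2}\,ds}.\tag{2}$$

#### 2.3.2. Comparison with the $\chi^2$ Distribution

For a polyhedron each $p_i$ is $0$ or $1$. Then $D(s)=s^{k-1}$, and (2) equals $\bar G(T;k)$. In general $D(s)\ge s^{k-1}$, with equality at $s=1$. Curvature thus adds mass on both sides of the observed distance, and the effect on (2) has no obvious sign.

We match each $s_+>1$ with the point $s_-<1$ that satisfies $s_+-\log s_+=s_--\log s_-$. For all values of the $p_i$, the ratio $D(s)/s^{k-1}$ is at least as large at $s_-$ as at $s_+$. Moreover, once $T$ exceeds the median of $\chi^2_k$, the inner part of the $\chi^2$ law is more spread out under this matching than the outer part. Together these facts show that (2) is at most $\bar G(T;k)$.

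#### 2.3.3. Passing to the Limit

The degrees of freedom are discontinuous in $Y$ and in $C$, so a central limit theorem is not enough. Canen and Song (2025) meet the same obstacle and handle it by following the finitely many faces along subsequences. We observe instead that the level sets of the derivative are cut out by polynomials of bounded degree. After normalization these polynomials converge along a subsequence. Away from the zeros of their limits, the derivatives converge too.

### 2.4. Discussions

#### 2.4.1. Tests for Polyhedra

If $C$ is a polyhedron, then for almost every $Y$ the number $k$ is the rank of the binding constraints. Algorithm 1 is then the test of Al Mohamad et al. (2020), Cox and Shi (2023) and Canen and Song (2025). One could apply that test to a polyhedral approximation of a curved set. The answer would depend on the chosen grid, and Section 4.3 shows that size control can fail when the grid is refined with the sample size.

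Cox, Shi and Shimizu (2025) and Bai et al. (2026) allow the coefficients of a linear system to be estimated. We take $C$ as known, so our results complement theirs.

#### 2.4.2. Tube Formulas and Degrees of Freedom

The polynomial $h$ comes from the Steiner–Weyl tube formula, and Lemma A.2 is a special case of the local formula of Hug, Last and Weil (2004). Takemura and Kuriki (1997) and Lin and Lindsay (1997) integrate such formulas to obtain the null distribution at the vertex of a smooth cone. Taylor, Loftus and Tibshirani (2016) use a related curvature determinant in a conditional test of a global null in penalized regression. Andrews and Mikusheva (2016) treat smooth, possibly nonconvex, null manifolds by bounding their curvature. Our tests need no smoothness and no curvature bound.

The divergence of a convex projection has been studied as a tool for estimating risk and variance (Meyer and Woodroofe, 2000; Kato, 2009; Chen, Lin and Sen, 2020). Beyond polyhedra, we know of no earlier result that makes it a valid parameter for a $\chi^2$ critical value.

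### 2.5. Extension: An Exact $p$-Value

The $p$-value (2) spends none of the level on the event $Y\in C$. We recover this loss by continuing each ray into $C$ for as long as $\tilde\mu$ remains the nearest boundary point.

> **Algorithm 2: The Refined Test.** *Input:* $Y$, $\Sigma$, $C$ and $\alpha$.
>
> **Step 1.** Compute $\tilde\mu$, $T$ and $R$ as in Algorithm 1. If $T=0$, set $\pi_*=1$ and stop.
>
> **Step 2.** With $u=(Y-\tilde\mu)/\sqrt T$, compute the *inner radius*
> $$\tau=\sup\left\{r\ge0:\ \{y:\|y-\tilde\mu+ru\|_\Sigma\le r\}\subset C\right\}\in[0,\infty].$$
>
> **Step 3.** With $D(s)=\prod_{i=1}^{d-1}(1-p_i+p_is)$, set
> $$\pi_*=\frac{\int_1^\infty D(s)e^{-Ts^2/2}\,ds}{\int_{-\tau/\sqrt T}^\infty |D(s)|e^{-Ts^2/2}\,ds}.$$
>
> *Output:* Reject if $\pi_*\le\alpha$.

We have $\tau=0$ whenever $C$ has more than one outer unit normal at $\tilde\mu$. Replacing $\tau$ by a smaller nonnegative number only raises $\pi_*$, so it preserves validity, and $\tau=0$ gives (2). In Example 2.1 with $\Sigma=I$, $m\geq2$ and $q=1$, we have $\tau=\ell_2$.

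For a polyhedron with $k=1$, the test rejects when $\bar G(T;1)\le2\alpha\Phi(\tau)$, where $\Phi$ is the standard normal CDF. This is the refinement of Cox and Shi (2023).

## 3. Finite Sample and Uniform Asymptotic Validity

### 3.1. The Gaussian Model

Our first result places no restriction on the convex set or on the dimension.

**Theorem 3.1.** *Let $C\subset\mathbf R^d$ be nonempty, closed and convex. Let $Y\sim N(\mu,\Sigma)$, with $\mu\in C$ and $\Sigma$ positive definite.*

*(i) For every $\alpha\in(0,1)$, $P\{\pi_*\le\alpha\}\le\alpha$. Equality holds if $\alpha\le1/2$ and $C-\mu$ is a cone other than $\mathbf R^d$.*

*(ii) Whenever $\pi_\chi\le1/2$, we have $\pi_*\le\pi_\chi$. Consequently,*
$$P\{\pi_\chi\le\alpha\}\le\alpha\quad\text{for every }\alpha\in(0,1/2].$$

*(iii) For every $\alpha\in(1/2,1)$, there are $d$, $C$ and $\mu\in C$ for which $P\{\pi_\chi\le\alpha\}>\alpha$.*

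### 3.2. A Preliminary Result

We now fix $d$ and consider sequences of distributions $P_n$, true values $\mu_n$ and sets $C_n$. The tests are computed from $(\hat\mu,\hat V/n,C_n)$.

**Assumption 3.1.** There are nonrandom symmetric matrices $V_n$ and an integer $N$ such that the following hold.

(i) Under $P_n$, $\sqrt n\,V_n^{-1/2}(\hat\mu-\mu_n)\to_d N(0,I)$.

(ii) The eigenvalues of $V_n$ are bounded away from zero and infinity.

(iii) $\hat V$ is positive definite, and $\hat V-V_n\to0$ in probability under $P_n$.

(iv) Each $C_n$ is nonempty, closed, convex and semialgebraic of complexity at most $N$.

Conditions (i)–(iii) are standard. Condition (iv) involves no rank condition, constraint qualification or curvature bound. The sets may have empty interior and may degenerate as $n\to\infty$.

Define the localized sets
$$K_n=\sqrt n\,V_n^{-1/2}(C_n-\mu_n).$$
Convergence of sets is in the Painlevé–Kuratowski sense.

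**Lemma 3.1.** *Suppose that Assumption 3.1 holds and that $K_n\to K$ for a nonempty set $K$. Let $\pi$ be either $\pi_\chi$ or $\pi_*$. Let $\pi^\infty$ be the same $p$-value computed from $(Z,I,K)$, where $Z\sim N(0,I)$. Then, for every $\alpha\in(0,1)$,*
$$P_n\{\pi\le\alpha\}\to P\{\pi^\infty\le\alpha\}.$$

The lemma does not require $\mu_n\in C_n$, so it also gives local power. It shows that each test behaves as if the local limit $K$ were known. Constraints that vanish in this limit cost nothing.

### 3.3. The Main Result

To cover test inversion, we let the parameter, its estimators and the set depend on an index $\theta$. Let $\mathcal H_n$ be a collection of pairs $(P,\theta)$ with $\mu_P(\theta)\in C(\theta)$.

**Theorem 3.2.** *Suppose that Assumption 3.1 holds along every sequence $(P_n,\theta_n)\in\mathcal H_n$, and let $\alpha\in(0,1/2]$.*

*(i) For both $\pi=\pi_\chi$ and $\pi=\pi_*$,*
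$$\limsup_{n\to\infty}\ \sup_{(P,\theta)\in\mathcal H_n}P\{\pi(\theta)\le\alpha\}\le\alpha.$$

*(ii) Along any such sequence in which $C_n=C$ and $\mu_n=\mu$ are fixed, $\mu$ is a boundary point of $C$, and $V_n$ converges,*
$$P_n\{\pi_*\le\alpha\}\to\alpha.$$

By (i), the set $\{\theta:\pi(\theta)>\alpha\}$ has uniform asymptotic coverage of at least $1-\alpha$. In Example 2.4, this gives a confidence set for a possibly set-identified minimizer over any closed convex semialgebraic set. Part (ii) holds at smooth points and at corners alike.

## 4. Illustrations

The calculations in this section are analytic. We report no simulations.

### 4.1. Power against Indefinite Matrices

In Example 2.1, suppose that $\mu_n=\mu+\Delta/\sqrt n$ and that $V_n$ converges. Let $\mu$ be positive semidefinite with a one-dimensional kernel spanned by $v$. Then $K$ is a half-space, so in the limit experiment all $p_i$ are zero and $\tau=\infty$. By Lemma 3.1, the refined test has the local power of the one-sided $t$-test of $v'\mu_nv\ge0$, although $v$ is unknown. At the 5% level its limiting critical value for $T$ is $2.71$ for every $m$.

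By comparison, the least favorable distribution of $T$ arises at the zero matrix. When $V_n=I$, its mean is $m(m+1)/4$, which is $27.5$ for $m=10$.

### 4.2. Size for a Circular Cone

Let $C=\{(y_0,y)\in\mathbf R\times\mathbf R^m:\|y\|\le y_0\}$ and $Y=(y_0,y)\sim N(0,I)$, and put $\rho=\|y\|$. The event $\rho>|y_0|$ has probability tending to one as $m\to\infty$. On it, the projection is $\frac12(y_0+\rho)(1,y/\rho)$. Hence
$$T=\frac{(\rho-y_0)^2}{2},\qquad k=1+(m-1)\frac{\rho-y_0}{2\rho}.$$
Only one constraint binds, while $T/m\to_p1/2$. The test that counts binding constraints therefore has size tending to one.

For Algorithm 1, note that $2k/m\to_p1$ and
$$T-k=\frac{\rho-y_0}{2\rho}\left(\rho^2-m+1-\rho y_0\right)-1.$$
The variables $(\rho^2-m)/\sqrt m$ and $\rho y_0/\sqrt m$ converge jointly to independent normal variables with variances $2$ and $1$. Thus $(T-k)/\sqrt{2k}\to_dN(0,3/4)$. With $z=\Phi^{-1}(1-\alpha)$, the $\chi_k^2$ critical value is $k+z\sqrt{2k}+o(\sqrt k)$, and so
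$$\lim_{m\to\infty}P\{\pi_\chi\le\alpha\}=1-\Phi(2z/\sqrt3).\tag{3}$$
This is about $0.029$ for $\alpha=0.05$, and it exceeds $\alpha$ for every $\alpha>1/2$. For $\alpha\le1/2$, the refined test has size exactly $\alpha$ for every $m$.

### 4.3. The Bound on Complexity Cannot Be Dropped

Let $d\ge2$, and let $\hat\mu$ be the average of $n$ independent vectors of independent random signs, so that $\mu=0$. Take $\hat V=I$. Let $\mathcal S_n$ be the finite set of nonzero values of $\sqrt n\hat\mu$, and define $C_n$ by
$$\sqrt n\,C_n=\{y:\ z'y\le\|z\|/n\text{ for all }z\in\mathcal S_n\}.$$
The null is true. For $n\ge2$, each $z\in\mathcal S_n$ projects to $z/(n\|z\|)$, which lies in the relative interior of a facet. Hence $k=1$ whenever $\hat\mu\neq0$, while $T\to_d\chi_d^2$, and the test overrejects. Some restriction like Assumption 3.1(iv) is thus needed even for polyhedra.

## 5. Conclusion

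The $\chi^2$ test with data-dependent degrees of freedom extends from polyhedra to all closed convex sets. The only change is to replace the number of binding constraints by the trace of the derivative of the residual. The test is valid in the Gaussian model at every level up to one half, has an exact refinement, and is uniformly asymptotically valid for semialgebraic hypotheses of bounded complexity. Our asymptotic results take the set as known, the dimension as fixed and the variance as nonsingular. Estimated sets and growing dimension remain open.

## Appendix: Mathematical Proofs

For invertible $A$, replacing $(Y,\Sigma,C)$ by $(AY+b,A\Sigma A',AC+b)$ leaves $T$, $\tau$ and the eigenvalues of $R$ unchanged. Both $p$-values are therefore affine invariant.

When the set is clear, we write $\Pi(y)=\Pi(y\mid C)$ and $R(y)=I-\nabla\Pi(y)$. The maps $\Pi$ and $I-\Pi$ are monotone and 1-Lipschitz, and $I-\Pi$ is the gradient of $\operatorname{dist}(\cdot,C)^2/2$. Hence, wherever it exists, $R(y)$ is symmetric with eigenvalues in $[0,1]$. Since $\Pi$ is constant along normal rays, $R(y)$ fixes the vector $y-\Pi(y)$. We write $B(y,r)$ for a closed Euclidean ball.

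We use two groups of standard facts.

**(F1)** (Rockafellar and Wets, 1998, Propositions 4.9 and 4.15 and Theorem 4.18.) A sequence of closed convex sets that contain $0$ has a subsequence converging to a closed convex set that contains $0$. If closed convex sets $K_n$ converge to a nonempty set $K$, then $K$ is closed and convex, and $\Pi(\cdot\mid K_n)\to\Pi(\cdot\mid K)$ pointwise. Moreover, every compact subset of $\operatorname{int}K$ lies in $\operatorname{int}K_n$ for large $n$.

**(F2)** Suppose that a set is defined by a fixed first-order formula from real parameters and a set of complexity at most $N$ in $\mathbf R^d$. Then its complexity is bounded in terms of $d$, $N$ and the formula alone. This is Tarski–Seidenberg quantifier elimination, with all coefficients treated as variables (Bochnak, Coste and Roy, 1998, Section 5.2).

### A.1. Preliminary Results

**Lemma A.1.** *For positive definite $\Sigma$, the map $\Psi_\Sigma(w)=\Pi(w)+\Sigma(w-\Pi(w))$ is a bi-Lipschitz bijection of $\mathbf R^d$. It satisfies $\Pi_\Sigma\circ\Psi_\Sigma=\Pi$, and*
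$$\Psi_\Sigma^{-1}(y)=\Pi_\Sigma(y)+\Sigma^{-1}(y-\Pi_\Sigma(y)).$$
*If $\Pi$ has derivative $J$ at $w$, then $\Pi_\Sigma$ has derivative $J\{J+\Sigma(I-J)\}^{-1}$ at $\Psi_\Sigma(w)$.*

**Proof:** Consider the pairs $(x,\nu)$ with $x\in C$ and $\nu$ an outer normal vector at $x$. By the optimality conditions for the two projections, $w=x+\nu$ and $y=x+\Sigma\nu$ each run bijectively over $\mathbf R^d$, with $x=\Pi(w)=\Pi_\Sigma(y)$. This gives both identities, and both maps are Lipschitz.

If a bi-Lipschitz bijection is differentiable at a point, then its derivative is invertible and its inverse is differentiable at the image point. The last claim now follows from the chain rule applied to $\Pi\circ\Psi_\Sigma^{-1}$. ■

Let $C\ne\mathbf R^d$ and $M=\{w:\operatorname{dist}(w,C)=1\}$. This is a $C^1$ hypersurface, and we write $dS$ for its surface measure. For $w\in M$, put $x=\Pi(w)$ and $u=w-x$, so that $u^\perp$ is the tangent space of $M$ at $w$. Define
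$$\tau(w)=\sup\{r\ge0:B(x-ru,r)\subset C\}.$$
These balls increase with $r$, and $\tau$ is upper semicontinuous. Call $w$ *regular* if $\Pi$ is differentiable at $w$. For regular $w$, let $\lambda_1,\dots,\lambda_{d-1}$ be the eigenvalues of $R(w)$ on $u^\perp$, and put
$$h_w(t)=\prod_{i=1}^{d-1}(1-\lambda_i+\lambda_it).$$

**Lemma A.2.** *(i) Almost every $w\in M$ is regular. For regular $w$ and $t>0$, the matrix $R(x+tu)$ exists, and its eigenvalues on $u^\perp$ are $p_i=t\lambda_i/(1-\lambda_i+t\lambda_i)$.*

*(ii) For every Borel function $g\ge0$,*
$$\int_{\mathbf R^d}g(y)\,dy=\int_M\int_{-\tau(w)}^\infty g(x+tu)\,|h_w(t)|\,dt\,dS(w).$$

**Proof:** (i) Apply Lemma A.1 with $\Sigma=tI$ and with $\Sigma=t^{-1}I$, noting that $\Pi_\Sigma=\Pi$ in both cases. It shows that $\Pi$ is differentiable at $x+tu$ if and only if $w$ is regular, and it gives the eigenvalues. The map $F(w,t)=x+tu$ is a locally bi-Lipschitz bijection from $M\times(0,\infty)$ onto $\mathbf R^d\setminus C$. Rademacher's theorem therefore implies that almost every $w$ is regular.

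(ii) The map $F$ is locally Lipschitz on $M\times\mathbf R$. At a regular $w$, its derivative in $t$ is $u$. Its derivative along an eigenvector $e_i\in u^\perp$ is $(1-\lambda_i+t\lambda_i)e_i$. So its Jacobian is $|h_w(t)|$. By the area formula (Federer, 1969, Section 3.2), it suffices to show that $F$ is injective on $E=\{(w,t):t>-\tau(w),\ t\ne0\}$ and that $F(E)$ has a null complement.

The case $t>0$ was treated in (i). If $-\tau(w)<t<0$, choose $r$ with $|t|<r<\tau(w)$. The point $y=x+tu$ is interior to $B(x-ru,r)\subset C$, so $x$ is the unique boundary point of $C$ nearest to $y$. Hence $y$ determines $(w,t)$.

Conversely, let $y\in\operatorname{int}C$, and let $x$ be a nearest boundary point, at distance $r$. Then $B(y,r)\subset C$. Every supporting hyperplane of $C$ at $x$ supports this ball, so $u=(x-y)/r$ is an outer normal. Thus $y=F(x+u,-r)$ with $r\le\tau(x+u)$.

The complement of $F(E)$ therefore lies in the image of $\{t=0\}\cup\{t=-\tau(w)\}$. This set is null by Fubini's theorem, and so is its image under a locally Lipschitz map. ■

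The next two lemmas give the comparison with the $\chi^2$ distribution. For $v>0$, let $L=L(v)=\coth v-1/v$, which takes values in $(0,1)$. In these two lemmas, primes denote derivatives.

**Lemma A.3.** *If $T\ge4/9$, then $\psi(v)=Tv\coth v+v^{-1}\operatorname{artanh}L(v)$ is strictly increasing on $(0,\infty)$.*

**Proof:** We use three elementary facts:
$$L'=1-L^2-\frac{2L}v,\qquad L\le\frac v3,\qquad L'=\frac1{v^2}-\frac1{\sinh^2v}\ge\frac1{3+v^2}.$$
The second follows by comparing the power series of $v\cosh v$ and $(1+v^2/3)\sinh v$. The third follows from $\sinh^2v\ge v^2+v^4/3$.

Put $\eta=vL'/L>0$. Then $(v\coth v)'=L(1+\eta)$ and $v(1-L^2)=L(2+\eta)$. Since $\operatorname{artanh}L\le L/(1-L^2)$,
$$\psi'\ge TL(1+\eta)+\frac{vL'-L}{v^2(1-L^2)}=TL(1+\eta)-\frac{1-\eta}{v(2+\eta)}.$$

Suppose that $v\le3$. We have $1-\eta=3-v/L+vL\le vL$ and $\eta\ge3L'\ge1/4$. Hence
$$\psi'\ge L\left(\tfrac54T-\tfrac49\right)>0.$$

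Suppose that $v\ge3$. Then $vL\ge v-1\ge2$, and
$$\psi'\ge TL-\frac1{2v}\ge L\left(T-\tfrac14\right)>0.\qquad\blacksquare$$

**Lemma A.4.** *Let $p_1,\dots,p_{d-1}\in[0,1]$, $k=1+\sum_ip_i$ and $D(s)=\prod_i(1-p_i+p_is)$. If $\bar G(T;k)\le1/2$, then*
$$\frac{\int_1^\infty D(s)e^{-Ts^2/2}\,ds}{\int_0^\infty D(s)e^{-Ts^2/2}\,ds}\le\bar G(T;k).$$

**Proof:** Let $S>0$ have density proportional to $q(s)=s^{k-1}e^{-Ts^2/2}$. Then $TS^2\sim\chi_k^2$, so $P\{S>1\}=\bar G(T;k)$. With $\rho(s)=D(s)/s^{k-1}$, the left side of the claim equals $\mathbf E[\rho(S)1\{S>1\}]/\mathbf E[\rho(S)]$. It therefore suffices to prove
$$\mathbf E[\rho(S)\mid S>1]\le\mathbf E[\rho(S)\mid S<1].\tag{A.1}$$

For $v>0$, define
$$s_+(v)=\frac{2v}{1-e^{-2v}}=1+v(1+L),\qquad s_-(v)=\frac{2v}{e^{2v}-1}=1-v(1-L).$$
Then $s_+$ increases from $1$ to $\infty$, and $s_-$ decreases from $1$ to $0$. Also,
$$s_+-s_-=\log(s_+/s_-)=2v,\qquad s_++s_-=2v\coth v.\tag{A.2}$$

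**Step 1 (Comparing the values of $\rho$).** We have $\log\rho=\sum_ir_{p_i}$, where $r_p(s)=\log(1-p+ps)-p\log s$. Its derivative satisfies
$$r_p'(s)=\frac{p(1-p)(s-1)}{s(1-p+ps)}\le p(1-p)\frac{s-1}s\qquad(s>0),$$
because $1-p+ps$ is at most $1$ for $s<1$ and at least $1$ for $s>1$. By (A.2), $\int_{s_-}^{s_+}(s-1)s^{-1}ds=0$. Hence
$$\rho(s_+(v))\le\rho(s_-(v)).$$
Moreover, $r_p'\le0$ on $(0,1)$, so $\rho(s_-(v))$ is nondecreasing in $v$.

**Step 2 (Comparing the conditional laws).** Let $X_+$ have the law of $s_+^{-1}(S)$ given $S>1$, and let $X_-$ have the law of $s_-^{-1}(S)$ given $S<1$. Their densities are proportional to $f_\pm(v)=q(s_\pm(v))\,|s_\pm'(v)|$. We claim that $X_+$ is stochastically smaller than $X_-$.

Differentiating $s_+-\log s_+=s_--\log s_-$ gives
$$\frac{s_+'}{|s_-'|}=\frac{s_+}{s_-}\cdot\frac{1-s_-}{s_+-1}=e^{2v}\,\frac{1-L}{1+L}.$$
Together with (A.2), this yields
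$$\log\frac{f_+(v)}{f_-(v)}=2v\,\{k-\psi(v)\},$$
with $\psi$ as in Lemma A.3.

First let $T=T_0$, the median of $\chi^2_k$. Since $k\ge1$ and $\Phi(2/3)<3/4$, we have $T_0>4/9$. By Lemma A.3, $f_+-f_-$ changes sign at most once, from positive to negative. At the median, $\int f_+=\int f_-$. Hence $\int_v^\infty f_+\le\int_v^\infty f_-$ for all $v$, which is the claim.

The hypothesis of the lemma says that $T\ge T_0$. Passing from $T_0$ to $T$ multiplies $f_\pm$ by $\exp\{-(T-T_0)s_\pm^2/2\}$. This factor is nonincreasing in $v$ for $f_+$ and nondecreasing in $v$ for $f_-$. It thus makes $X_+$ stochastically smaller and $X_-$ stochastically larger, so the claim holds for all $T\ge T_0$.

**Step 3 (Conclusion).** By Steps 1 and 2,
$$\mathbf E\,\rho(s_+(X_+))\le\mathbf E\,\rho(s_-(X_+))\le\mathbf E\,\rho(s_-(X_-)),$$
which is (A.1). ■

In the last two lemmas, $K_n$ and $K$ are nonempty closed convex sets with $K_n\to K$. We write $\Pi_n=\Pi(\cdot\mid K_n)$ and $\Pi=\Pi(\cdot\mid K)$. We say that *the derivatives converge at $z$* if $\Pi$ is differentiable at $z$ and, for every sequence $z_n\to z$, the derivative $\nabla\Pi_n(z_n)$ exists for large $n$ and tends to $\nabla\Pi(z)$.

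**Lemma A.5.** *If the sets $K_n$ are semialgebraic of complexity at most $N$, then along a subsequence the derivatives converge at almost every $z$.*

**Proof:** Consider the set on which $\Pi_n$ is not differentiable. Consider also, for all indices $i,j$ and rational $q$, the set on which $\nabla\Pi_n$ exists and its $(i,j)$ entry exceeds $q$. Enumerate these sets as $A_{n,1},A_{n,2},\dots$, in the same order for all $n$. By (F2), their complexity is bounded uniformly.

Let $Q_{n,l}$ be the product of the nonzero polynomials that define $A_{n,l}$, scaled so that its coefficient vector has unit length. The degrees of these products are bounded. On any ball where $Q_{n,l}$ has no zero, every defining polynomial has constant sign, so the indicator of $A_{n,l}$ is constant.

By a diagonal argument, pass to a subsequence along which $Q_{n,l}\to Q_l\ne0$ for every $l$. Almost every $z$ is a point of differentiability of $\Pi$ at which no $Q_l$ vanishes. Fix such a $z$. For each $l$, there is a ball around $z$ on which the indicator of $A_{n,l}$ is constant for each large $n$.

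Fix $\epsilon>0$. The entries of $\nabla\Pi_n$ lie in $[-1,1]$, and the set of nondifferentiability is null. Using that set and a finite grid of values of $q$, we find $r>0$ with the following property. For each large $n$, the map $\Pi_n$ is differentiable throughout $B(z,r)$, and each entry of $\nabla\Pi_n$ varies by at most $\epsilon$ there.

Let $z_n\to z$ and $0<\delta<r$, and let $e_j$ be the $j$-th coordinate vector. By the mean value theorem, for large $n$,
$$\left|[\nabla\Pi_n(z_n)]_{ij}-\delta^{-1}[\Pi_n(z+\delta e_j)-\Pi_n(z)]_i\right|\le\epsilon.$$
Let $n\to\infty$ using (F1), then $\delta\to0$, and then $\epsilon\to0$. ■

**Lemma A.6.** *Suppose that $z\notin K$, that the derivatives converge at $z$, and that $z_n\to z$. Then the inner radius $\tau_n$ computed from $(z_n,I,K_n)$ converges in $[0,\infty]$ to the inner radius $\tau$ computed from $(z,I,K)$.*

**Proof:** Write $z=x+tu$ and $z_n=x_n+t_nu_n$ in terms of projections, distances and unit normals. Then $(x_n,t_n,u_n)\to(x,t,u)$. If $B(x_n-ru_n,r)\subset K_n$ infinitely often, then $B(x-ru,r)\subset K$. Hence $\limsup\tau_n\le\tau$.

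For the reverse inequality we may assume $\tau>0$. Take $r\in(0,\tau)$ and put $c=t+r$. For $y\notin K_n$, define
$$\Gamma_n(y)=y-c\,\frac{y-\Pi_n(y)}{\|y-\Pi_n(y)\|}.$$
Along every sequence tending to $z$, the derivative of $\Gamma_n$ eventually exists and tends to
$$\Lambda=I-(c/t)\{R(z)-uu'\}.$$
This matrix is invertible for all but finitely many $r$, and we choose $r$ accordingly.

Let $y_n=\Gamma_n(z_n)=x_n-(c-t_n)u_n$. It tends to $x-ru\in\operatorname{int}K$, so $y_n\in\operatorname{int}K_n$ for large $n$ by (F1). Let $\bar x_n$ be a boundary point of $K_n$ nearest to $y_n$. Then $\|\bar x_n-y_n\|\le\|x_n-y_n\|\to r$. Every limit point of $\bar x_n$ thus lies in $B(x-ru,r)$, and by (F1) it does not lie in $\operatorname{int}K$. Since $r<\tau$, the only such point is $x$. Hence $\bar x_n\to x$.

The unit vector $\bar u_n=(\bar x_n-y_n)/\|\bar x_n-y_n\|$ is an outer normal of $K_n$ at $\bar x_n$, and it tends to $u$. The point $\bar z_n=y_n+c\bar u_n$ therefore tends to $z$. For large $n$ it lies outside $K_n$, projects to $\bar x_n$, and satisfies $\Gamma_n(\bar z_n)=y_n$. The mean value inequality gives
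$$0=\Gamma_n(\bar z_n)-\Gamma_n(z_n)=\Lambda(\bar z_n-z_n)+o(\|\bar z_n-z_n\|).$$
Since $\Lambda$ is invertible, $\bar z_n=z_n$ for large $n$, and so $\bar x_n=x_n$. This means that $B(y_n,c-t_n)\subset K_n$. Hence $\tau_n\ge c-t_n\to r$. Letting $r\uparrow\tau$ completes the proof. ■

### A.2. Proofs of the Main Results

**Proof of Theorem 3.1:** By affine invariance, take $\Sigma=I$. If $C=\mathbf R^d$, both $p$-values equal one, so assume $C\ne\mathbf R^d$.

(i) For regular $w\in M$, define
$$f_w(t)=|h_w(t)|e^{-t^2/2}1\{t>-\tau(w)\},\qquad H_w(t)=\frac{\int_t^\infty f_w}{\int_{\mathbf R}f_w}.$$
Let $Y=x+tu$ with $t>0$. Then $T=t^2$, and Lemma A.2(i) gives $D(s)=h_w(st)/h_w(t)$. A change of variables shows that
$$\pi_*=H_w(t).\tag{A.3}$$
If $-\tau(w)<t\le0$, then $Y\in C$ and $\pi_*=1$.

The function $H_w$ is continuous and decreases strictly to zero on $[0,\infty)$. Also $H_w(0)\ge1/2$, because $|h_w(-t)|\le h_w(t)$ for $t\ge0$. Thus, up to an endpoint, the test rejects on an interval $(t_w,\infty)$ with $t_w\ge0$. We have $H_w(t_w)\le\alpha$, with equality if $\alpha\le1/2$.

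Let $\phi$ be the standard normal density on $\mathbf R^d$. Then
$$\phi(x+tu-\mu)=\phi(x-\mu)\,e^{-t^2/2}e^{-at},\qquad a=(x-\mu)'u.$$
Since $\mu\in C$ and $u$ is an outer normal at $x$, we have $a\ge0$. So $e^{-at}$ is nonincreasing, and its $f_w$-weighted average over $(t_w,\infty)$ is at most its $f_w$-weighted average over $\mathbf R$. That is,
$$\int_{t_w}^\infty e^{-at}f_w(t)\,dt\le H_w(t_w)\int_{\mathbf R}e^{-at}f_w(t)\,dt\le\alpha\int_{\mathbf R}e^{-at}f_w(t)\,dt.\tag{A.4}$$
Multiply by $\phi(x-\mu)$ and integrate over $M$. By Lemma A.2(ii), the left side becomes $P\{\pi_*\le\alpha\}$ and the right side becomes $\alpha$.

If $C-\mu$ is a cone, then $a=0$ for every $w$. If also $\alpha\le1/2$, both inequalities in (A.4) are equalities.

(ii) If $\pi_\chi\le1/2$, then $T>0$. The value $\pi_*$ is at most the ratio (2), which is at most $\pi_\chi$ by Lemma A.4. Now apply (i).

(iii) This follows from (3) by taking $m$ large. ■

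**Proof of Lemma 3.1:** It suffices to show that every subsequence has a further subsequence along which the limit holds. Put
$$Z_n=\sqrt n\,V_n^{-1/2}(\hat\mu-\mu_n),\qquad S_n=V_n^{-1/2}\hat VV_n^{-1/2}.$$
By affine invariance, the $p$-values can be computed from $(Z_n,S_n,K_n)$. The sets $K_n$ have complexity at most $N$, so we may pass to the subsequence in Lemma A.5. By Assumption 3.1 and the Skorohod representation, we may assume that $(Z_n,S_n)\to(Z,I)$ almost surely.

**Step 1 (Removing the estimated variance).** Fix an outcome at which this convergence holds, the derivatives converge at $Z$, and $Z\notin\partial K$. Such outcomes have probability one. Let $\tilde K_n=S_n^{-1/2}K_n$, so that $\tilde K_n\to K$. We show that the derivatives also converge at $Z$ for the sets $\tilde K_n$.

Let $z_n\to Z$ and $y_n=S_n^{1/2}z_n$. Apply Lemma A.1 to $K_n$ and $S_n$, and put
$$w_n=\Psi_{S_n}^{-1}(y_n)=y_n+(S_n^{-1}-I)\{y_n-\Pi_{S_n}(y_n\mid K_n)\}.$$
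The term in braces is bounded because $\operatorname{dist}(0,K_n)$ is bounded. Hence $w_n\to Z$, and $J_n=\nabla\Pi(w_n\mid K_n)$ exists for large $n$ and tends to $\nabla\Pi(Z\mid K)$. Since $\Pi(z\mid\tilde K_n)=S_n^{-1/2}\Pi_{S_n}(S_n^{1/2}z\mid K_n)$, Lemma A.1 gives
$$\nabla\Pi(z_n\mid\tilde K_n)=S_n^{-1/2}J_n\{J_n+S_n(I-J_n)\}^{-1}S_n^{1/2}\to\nabla\Pi(Z\mid K).$$

**Step 2 (Convergence of the $p$-values).** Compute the $p$-values from $(S_n^{-1/2}Z_n,I,\tilde K_n)$. If $Z\in\operatorname{int}K$, they equal one for large $n$ by (F1). If $Z\notin K$, then $T$ converges to a positive limit by (F1), $R$ converges by Step 1, and $\tau$ converges by Lemma A.6. By dominated convergence, both $p$-values are continuous functions of $(T,p_1,\dots,p_{d-1},\tau)$ on $(0,\infty)\times[0,1]^{d-1}\times[0,\infty]$. Hence $\pi\to\pi^\infty$ almost surely.

**Step 3 (No atom at $\alpha$).** If $K=\mathbf R^d$, then $\pi^\infty=1$. Otherwise, consider a regular ray of $K$. On it, $\pi_*^\infty$ is strictly decreasing in $t>0$ by (A.3). Also,
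$$\pi_\chi^\infty=\bar G\Big(t^2;\ 1+\sum_i\frac{t\lambda_i}{1-\lambda_i+t\lambda_i}\Big)$$
is real analytic in $t>0$ and tends to zero as $t\to\infty$. Each $p$-value therefore equals $\alpha$ at no more than countably many points of the ray. Lemma A.2(ii) gives $P\{\pi^\infty=\alpha\}=0$, and the lemma follows from Step 2. ■

**Proof of Theorem 3.2:** (i) Choose $(P_n,\theta_n)\in\mathcal H_n$ and a subsequence along which the rejection probability tends to the limit superior. Under the null, $0\in K_n$. By (F1), along a further subsequence, $K_n\to K$ for a closed convex set $K$ that contains $0$. By Lemma 3.1, the limit superior equals $P\{\pi^\infty\le\alpha\}$. This is at most $\alpha$ by Theorem 3.1.

(ii) Let $V=\lim V_n$. The sets $\sqrt n(C-\mu)$ increase and converge to the tangent cone $\mathcal T$ of $C$ at $\mu$. Hence $K_n\to V^{-1/2}\mathcal T$. This limit is a closed convex cone, and it differs from $\mathbf R^d$ because $C$ has a supporting hyperplane at $\mu$. The result follows from Lemma 3.1 and the equality case of Theorem 3.1(i). ■
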